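\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ho}{\mathring{h}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Monotonicity from the convexity of a norm]{Monotonicity formulas for $p$-capacitary potentials from the convexity of a norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Monotonicity-Rigidity Theorems of Fogagnolo, Mazzieri and Pinamonti for the $p$-capacitary potential $u$ of a convex domain. It covers the exact formulas for the derivative and the endpoint exponent. We show that the Lebesgue norms of $|Du|^{(n-p)/(n-1)}$ on $\{u=t\}$, taken with respect to the flux measure, are convex functions of $t$ that vanish at $t=0$. The monotone quantities are powers of the slopes of their chords from the origin. The proof needs no conformal change, no Bochner or Kato identity, and no decay rate at infinity.
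\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and $1<p<n$, and let $\Omega\subset\R^n$ be a bounded convex domain with smooth boundary. Its \emph{$p$-capacitary potential} is the solution $u$ of
\begin{equation}\label{prob}
\begin{cases}
\dive(|Du|^{p-2}Du)=0 & \text{in } \R^n\setminus\overline\Omega,\\
u=1 & \text{on } \partial\Omega,\\
u(x)\to0 & \text{as } |x|\to\infty.
\end{cases}
\end{equation}
In \cite{FMP}, Fogagnolo, Mazzieri and Pinamonti study the functions of $t\in(0,1]$
\[
V_q^p(t)=\left(\frac{C_p(\Omega)}{t^{p-1}}\right)^{\!\frac{(n-1)(q-1)}{n-p}}\!\!\int_{\{u=t\}}|Du|^{q(p-1)}\,d\sigma,
\qquad
V_\infty^p(t)=\sup_{\{u=t\}}\frac{|Du|}{u^{\frac{n-1}{n-p}}}.
\]
Here $\sigma$ is the surface measure and $C_p(\Omega)$ is the normalized $p$-capacity, which enters below only as a positive constant. If $\Omega$ is the ball $B_R(x_0)$, then $u=(R/|x-x_0|)^{(n-p)/(p-1)}$ and all these functions are constant. For a general $\Omega$, the relevant parameters are those in
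\[
\Lambda=\{(p,q)\in\R^2 : 1<p<n,\ q\geq 1+c\},
\qquad
c=\frac1{p-1}-\frac1{n-1}=\frac{n-p}{(p-1)(n-1)}.
\]
Throughout the paper we write
\[
\beta=\frac{q-1}{c},\qquad a=q(p-1),\qquad K=C_p(\Omega)^{\frac{(n-1)(q-1)}{n-p}},
\]
so that the factor in front of the integral in $V_q^p$ is $Kt^{-\beta}$. Our purpose is to give a simple proof of the main result of \cite{FMP}.

\begin{theorem}[{\cite[Theorem 1.1]{FMP}}]\label{main}
Let $u$ solve \eqref{prob} and let $(p,q)\in\Lambda$. Then $V_q^p$ is differentiable, and for every $t\in(0,1]$
\begin{align}
\frac{dV_q^p}{dt}(t)&=(q-1)Kt^{-\beta}\int_{\{u=t\}}|Du|^{a-1}E\,d\sigma\label{der1}\\
&=(q-1)Kt^{-\beta}\int_{\{u\leq t\}}\Big(\frac ut\Big)^{2-\beta}|Du|^{a-3}\,Q\,d\mu,\label{der2}
\end{align}
where $\mu$ is the Lebesgue measure and
\begin{align*}
E&=H-\frac{(n-1)(p-1)}{n-p}\,|D\log u|,\\
Q&=\Big|D_T^2u-\frac{\Delta_Tu}{n-1}\,g_T\Big|^2+(a-1)\big|D_T|Du|\big|^2+(q-1-c)\,|Du|^2E^2.
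\end{align*}
This derivative is nonnegative. It is zero at some $t\in(0,1]$ if and only if $\Omega$ is a ball and $u$ is rotationally symmetric.
\end{theorem}

\begin{notation}
At each point, geometric quantities refer to the level set $\Sigma_t=\{u=t\}$ through that point, oriented by $\nu=-Du/|Du|$. Its metric is $g_T$, its gradient is $D_T$ and its Laplace--Beltrami operator is $\Delta_\Sigma$. Its second fundamental form $h$ has trace $H=\dive\nu$ and trace-free part $\ho$. The restriction of $D^2u$ to the tangent space is $D^2_Tu=-|Du|\,h$, with trace $\Delta_Tu$. Thus the first term of $Q$ equals $|Du|^2|\ho|^2$.
\end{notation}

In the arXiv text of \cite{FMP}, the domain of integration in \eqref{der2} is printed as $\{u\geq t\}$. This is a misprint, since the integral would then vanish at $t=1$ for every $\Omega$. The conformal formula proved there corresponds to $\{u\leq t\}$.

The companion result for $q=\infty$ comes out of the same computation.

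\begin{theorem}[{\cite[Theorem 1.3]{FMP}}]\label{mainsup}
Let $u$ solve \eqref{prob}.
\begin{enumerate}
\item[(i)] $V_\infty^p$ is nondecreasing. It takes the same value at two distinct points if and only if $\Omega$ is a ball and $u$ is rotationally symmetric.
\item[(ii)] If $t\in(0,1]$ and $x_t$ maximizes $|Du|$ on $\{u=t\}$, then $E(x_t)\geq0$. Equality holds if and only if $\Omega$ is a ball and $u$ is rotationally symmetric.
\end{enumerate}
\end{theorem}

For the consequences of these theorems, among them the Willmore and Minkowski inequalities, see \cite[Section 2]{FMP}.

The idea of our proof is the following. We identify the level sets along the gradient lines. This preserves the flux measure $dm=|Du|^{p-1}d\sigma$. For a ball, the function $w=|Du|^{(n-p)/(n-1)}$ is linear in $t$. In general, its second derivative in $t$ is
\[
\ddot w=c\,w\,\big(\phi\,\Delta_\Sigma\phi+\phi^2|\ho|^2\big),\qquad \phi=1/|Du|.
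\]
The condition $(p,q)\in\Lambda$ says exactly that $\beta\geq1$. One integration by parts and H\"older's inequality then show that $N(t)=\|w(\cdot,t)\|_{L^\beta(m)}$ is convex. Since $N(0^+)=0$, the quotient $N(t)/t$ is nondecreasing, and $V_q^p=K(N/t)^\beta$.

Monotonicity formulas of this kind go back, for $p=2$, to Colding \cite{Col}, Colding and Minicozzi \cite{CoMi}, and Agostiniani and Mazzieri \cite{AM}. The proof in \cite{FMP} has a local part and a global part. The local part is a divergence identity, obtained in a conformal metric from a $p$-Bochner formula and a Kato-type identity. The global part takes the sharp decay $|Du|\leq Cu^{(n-1)/(n-p)}$ from the asymptotics in \cite{CNSXYZ}, and uses it to determine the sign of the derivative. The conformal method was carried over to nonconvex domains in \cite{AFM} and to manifolds in \cite{BFM}.

It is known that the conformal change can be avoided. This was done by Xia and Yin \cite{XY}, by Cederbaum and Miehe \cite{CeMi} for $p=2$, and recently by Wang \cite{Wang} for $p$-Green functions. These proofs still have both parts. They decompose the Hessian in a Bochner-type identity, and they obtain the sharp decay either from asymptotic expansions \cite{XY,CeMi} or from a barrier and a Cheng--Yau estimate \cite{Wang}. The closest to our local computation are the works of Benatti, Pluda and Pozzetta \cite{BPP}, who place the formulas in one family with those of the inverse mean curvature flow, and of Xia, Yin and Zhou \cite{XYZ}, who apply the evolution equation of $H$ to the level sets in dimension three. These later papers also deal with critical points, which do not occur in our setting, and we make no claim on that part of the theory.

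Our simplification concerns both parts. With $w$ as the unknown, the local part is a two-line differentiation, and the three terms of $Q$ appear without completing any square. With the convexity of $N$, which we have not found in the literature, the global part only requires that $|Du|\to0$ along each gradient line, and this is elementary. The sharp decay becomes a consequence, namely Theorem \ref{mainsup}(i).

Several other ingredients have precedents. For $p=2$, $w$ is the subharmonic power of the gradient found by Stein and Weiss \cite{SW}. Convexity of level set functionals in the height was studied by Laurence \cite{Lau} and Alessandrini \cite{Ale}. Ma and Zhang \cite{MZ} proved concavity in the height for a quantity involving the Gauss curvature, and Jin \cite[Lemma 3.2]{Jin} applies a chord argument to it in exterior domains. Rigidity is deduced from umbilicity also in \cite{CeMi}. Finally, Section \ref{sec:sup} is a version of the $P$-function argument of \cite{GS,FMP,Wang}.

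Section \ref{sec:prel} collects the classical facts that we use. In Section \ref{sec:lag} we pass to the gradient lines, state the convexity theorem and deduce Theorem \ref{main} from it. The convexity theorem is proved in Section \ref{sec:conv}, and Theorem \ref{mainsup} in Section \ref{sec:sup}.

\section{Preliminaries}\label{sec:prel}

As in \cite{FMP}, the starting point is the theorem of Lewis \cite{Lew}; see \cite{CNSXYZ} for its formulation in exterior domains.

\begin{theorem}\label{lewis}
Problem \eqref{prob} has a unique weak solution $u\in C(\R^n\setminus\Omega)$. In $\R^n\setminus\overline\Omega$ it is smooth and satisfies $0<u<1$ and $Du\neq0$. Each $\Sigma_t$, $0<t\leq1$, is the boundary of a bounded convex domain.
\end{theorem}

\begin{remark}[Regularity]\label{reg}
Since $\partial\Omega$ is smooth, $u$ is $C^{1,\alpha}$ up to $\partial\Omega$ \cite{Lie}, and $Du\neq0$ there by the Hopf lemma \cite{Tol}. The equation is therefore nondegenerate. Hence $u$ is smooth up to $\partial\Omega$ by Schauder theory \cite{GT}, and real analytic in $\R^n\setminus\overline\Omega$ \cite{Mor}.
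\end{remark}

All the equality cases will be reduced to the next lemma.

\begin{lemma}\label{ball}
If $\ho=0$ on one level set $\Sigma_t$, then $\Omega$ is a ball and $u$ is rotationally symmetric.
\end{lemma}

\begin{proof}
The hypersurface $\Sigma_t$ is closed, connected, totally umbilic and of dimension at least two, so it is a sphere $\partial B_R(x_0)$. The uniqueness in Theorem \ref{lewis}, applied to $u/t$, gives $u=t\,(R/|x-x_0|)^{(n-p)/(p-1)}$ outside this sphere. In other words,
\[
u^{-2(p-1)/(n-p)}=\lambda|x-x_0|^2
\]
there, for some $\lambda>0$. Both sides are analytic in the connected set $\R^n\setminus\overline\Omega$, so they agree on it and on its closure. Thus the closed hypersurface $\partial\Omega$ is contained in the sphere $\{\lambda|x-x_0|^2=1\}$, and so coincides with it.
\end{proof}

\section{Lagrangian setting}\label{sec:lag}

\subsection{The equation along the gradient lines}
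Set
\[
\phi=\frac1{|Du|},\qquad w=|Du|^{c(p-1)}=|Du|^{\frac{n-p}{n-1}},\qquad v=\frac wu.
\]
Along the vector field $Du/|Du|^2=-\phi\nu$ the function $u$ grows at unit rate, and the sets $\{t\leq u\leq1\}$ are compact for $t>0$. The flow of this field therefore identifies $\R^n\setminus\Omega$ with $\partial\Omega\times(0,1]$, and $u$ with the second coordinate $t$. A dot denotes the derivative in $t$, that is, $\dot f=-\phi\,\partial_\nu f$.

The equation $\dive(|Du|^{p-1}\nu)=0$ and the first variation of area read
\[
\partial_t|Du|^{p-1}=\phi H\,|Du|^{p-1},\qquad \partial_t\,d\sigma=-\phi H\,d\sigma.
\]
Hence $dm=|Du|^{p-1}d\sigma$ is a finite measure on $\partial\Omega$ that does not depend on $t$. Since $\phi$ and $w$ are powers of $|Du|^{p-1}$, we also get
\begin{equation}\label{first}
\dot\phi=-\frac{\phi^2H}{p-1},\qquad \dot w=c\,\phi H\,w,\qquad \dot v=\Big(c\,\phi H-\frac1t\Big)v=c\,\phi E\,v.
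\end{equation}
Finally, $c\beta=q-1$ gives
\begin{equation}\label{V}
w^\beta\,dm=|Du|^a\,d\sigma,\qquad V_q^p(t)=K\int v^\beta\,dm.
\end{equation}
Integrals in $dm$ are taken over $\partial\Omega$ at fixed $t$. Their integrands are smooth on $\partial\Omega\times(0,1]$, so we may differentiate under the integral sign.

\subsection{The geometry of the level sets}
We need the classical formula for the variation of the mean curvature under the velocity $-\phi\nu$ (see, for instance, \cite{HP}):
\begin{equation}\label{Hdot}
\dot H=\Delta_\Sigma\phi+|h|^2\phi.
\end{equation}
We include its proof, which does not use the equation. The field $Y=D_\nu\nu$ is tangent to the level sets. For a tangent vector $e$ we have $\langle Y,e\rangle=-\phi\,D^2u(\nu,e)=\phi\,\partial_e|Du|$, so $Y=-D_T\log\phi$. Computing $\dive Y$ first in coordinates, and then as the sum of its tangential and normal parts, we find
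\[
\partial_\nu H+|h|^2=\partial_i(\nu_j\partial_j\nu_i)=\dive_\Sigma Y+\langle D_\nu Y,\nu\rangle=-\Delta_\Sigma\log\phi-|Y|^2=-\frac{\Delta_\Sigma\phi}{\phi}.
\]
Multiplication by $-\phi$ gives \eqref{Hdot}.

\subsection{The convexity version of the main theorem}
For $(p,q)\in\Lambda$ we have
\begin{equation}\label{range}
\beta\geq1,\qquad a\geq(1+c)(p-1)=1+\frac{(p-1)(n-2)}{n-1}>1.
\end{equation}
In particular, the three terms of $Q$ are nonnegative.

\begin{theorem}\label{conv}
Let $(p,q)\in\Lambda$ and $N(t)=\big(\int w^\beta\,dm\big)^{1/\beta}$. For every $t\in(0,1]$,
\begin{equation}\label{key}
\int w^{\beta-1}\ddot w\,dm=c\int_{\Sigma_t}|Du|^{a-4}\Big(|Du|^2|\ho|^2+(a-1)\big|D_T|Du|\big|^2\Big)\,d\sigma\geq0.
\end{equation}
Moreover, $N$ is convex on $(0,1]$ and $N(t)\to0$ as $t\to0^+$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{conv}]
Write $V=V_q^p$. Since $N$ is convex and $N(0^+)=0$, the quotient $N(t)/t$ is nondecreasing. So is $V=K(N/t)^\beta$. By \eqref{V} and \eqref{first},
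\[
V'=K\beta\int v^{\beta-1}\dot v\,dm=(q-1)K\int\phi E\,v^\beta\,dm,
\]
which is \eqref{der1}.

The function $t^2\dot v=t\dot w-w$ has derivative $t\ddot w$. Using \eqref{first}, then \eqref{key} and $(\beta-1)c=q-1-c$, we obtain
\begin{equation}\label{second}
\begin{split}
(t^2V')'&=K\beta\int\Big(t\,v^{\beta-1}\ddot w+(\beta-1)\,t^2v^{\beta-2}\dot v^2\Big)\,dm\\
&=K\beta\,t^{2-\beta}\int\Big(w^{\beta-1}\ddot w+(\beta-1)\,c^2\phi^2E^2w^\beta\Big)\,dm\\
&=(q-1)K\,t^{2-\beta}\int_{\Sigma_t}|Du|^{a-4}\,Q\,d\sigma.
\end{split}
\end{equation}
Thus $t^2V'$ is nonnegative and nondecreasing. Let $\ell\geq0$ be its limit at $0$. Integrating $V'\geq\ell/t^2$ gives $V(1)\geq V(1)-V(t)\geq\ell\,(1/t-1)$ for all $t$, so $\ell=0$. We now integrate \eqref{second} over $(0,t)$. By the coarea formula,
\[
t^2V'(t)=(q-1)K\int_{\{u\leq t\}}u^{2-\beta}|Du|^{a-3}\,Q\,d\mu,
\]
which is \eqref{der2}.

If $V'(t)=0$, then $Q=0$ in $\{u<t\}$. Hence $\ho=0$ there, and Lemma \ref{ball} applies. Conversely, $V$ is constant when $\Omega$ is a ball.
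\end{proof}

\section{Proof of Theorem \ref{conv}}\label{sec:conv}

\emph{The identity.} We differentiate $\dot w=c\,\phi Hw$ by means of \eqref{first} and \eqref{Hdot}. Since $c-\frac1{p-1}=-\frac1{n-1}$ and $|h|^2-\frac{H^2}{n-1}=|\ho|^2$,
\begin{equation}\label{wdd}
\begin{split}
\ddot w&=c\,w\Big(\phi\,\Delta_\Sigma\phi+\phi^2|h|^2-\frac{\phi^2H^2}{p-1}+c\,\phi^2H^2\Big)\\
&=c\,w\,\big(\phi\,\Delta_\Sigma\phi+\phi^2|\ho|^2\big).
\end{split}
\end{equation}
Multiply by $w^{\beta-1}$ and recall that $w^\beta dm=\phi^{-a}d\sigma$. An integration by parts on the closed hypersurface $\Sigma_t$ gives
\[
\int w^{\beta-1}\ddot w\,dm=c\int_{\Sigma_t}\phi^{-a}\Big((a-1)|D_T\phi|^2+\phi^2|\ho|^2\Big)\,d\sigma.
\]
This is \eqref{key}, and its sign follows from \eqref{range}.

\smallskip
\emph{Convexity.} Fix $s\in(0,1)$. Since $\beta\geq1$, H\"older's inequality shows that the smooth function
\[
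t\longmapsto N(s)^{\beta-1}N(t)-\int w(\cdot,s)^{\beta-1}\,w(\cdot,t)\,dm
\]
is nonnegative. It vanishes at $t=s$, so its second derivative there is nonnegative. By \eqref{key}, it follows that $N''(s)\geq0$.

\smallskip
\emph{The limit.} The level sets are convex, so $H\geq0$, and $\dot w\geq0$ by \eqref{first}. Along each gradient line, therefore, $|Du|$ decreases to a limit $\delta\geq0$ as $t\downarrow0$. If $\delta>0$, the line has length $\int_0^1|Du|^{-1}dt\leq1/\delta$. It then stays in a compact subset of $\R^n\setminus\Omega$, on which $u$ has a positive minimum. This contradicts $u=t\to0$. Hence $w(\cdot,t)\downarrow0$ pointwise, and $N(t)\to0$ by dominated convergence. \qed

\section{Proof of Theorem \ref{mainsup}}\label{sec:sup}

Put $\gamma=(n-1)/(n-p)$ and $A(t)=\max_{\Sigma_t}v$, so that $V_\infty^p=A^\gamma$. We have shown that $\|v(\cdot,t)\|_{L^\beta(m)}=N(t)/t$ is nondecreasing for every $\beta\geq1$. Letting $\beta\to\infty$, we see that $A$, and hence $V^p_\infty$, is nondecreasing.

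Since $\phi=w^{-\gamma}$ is a convex function of $w$, we have $w\,\Delta_\Sigma\phi\geq-\gamma\,\phi\,\Delta_\Sigma w$. As $c\gamma=1/(p-1)$, identity \eqref{wdd} yields
\begin{equation}\label{sub}
Lw:=\ddot w+\frac{\phi^2}{p-1}\,\Delta_\Sigma w\geq c\,w\,\phi^2|\ho|^2.
\end{equation}
We regard $L$ as a linear elliptic operator with smooth coefficients on $\partial\Omega\times(0,1]$. It has no zero-order term, and $Lt=0$.

Fix $s\in(0,1]$ and let $z=w-A(s)\,t$ on $\partial\Omega\times(0,s]$. Then $Lz\geq0$, and $z\leq0$ because $A$ is nondecreasing. At any maximum point $x_s$ of $|Du|$ on $\Sigma_s$ we have
\[
z=0,\qquad \dot z=\dot w-\frac ws=c\,\phi E\,w.
\]
By the strong maximum principle and the Hopf lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, there are two cases. In the first, $z<0$ for $t<s$ and $\dot z(x_s)>0$. This means that $A(t)<A(s)$ for all $t<s$ and that $E(x_s)>0$. In the second, $z\equiv0$. Then $Lw=0$, so $\ho=0$ on $\Sigma_s$ by \eqref{sub}, and Lemma \ref{ball} shows that $\Omega$ is a ball and $u$ is rotationally symmetric.

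Finally, if $\Omega$ is a ball, then $v$ is constant. Thus $V_\infty^p$ is constant and $E\equiv0$ by \eqref{first}. This proves (i) and (ii). \qed

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{Monotonicity formulas in potential theory}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 6.

\bibitem{Ale} G. Alessandrini, \emph{Isoperimetric inequalities for the length of level lines of solutions of quasilinear capacity problems in the plane}, Z. Angew. Math. Phys. 40 (1989), 920--924.

\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE 17 (2024), 3039--3077.

\bibitem{BPP} L. Benatti, A. Pluda and M. Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

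\bibitem{CeMi} C. Cederbaum and A. Miehe, \emph{A new proof of the Willmore inequality via a divergence inequality}, arXiv:2401.11939.

\bibitem{Col} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012), 229--263.

\bibitem{CoMi} T. H. Colding and W. P. Minicozzi II, \emph{Ricci curvature and monotonicity for harmonic functions}, Calc. Var. Partial Differential Equations 49 (2014), 1045--1059.

\bibitem{CNSXYZ} A. Colesanti, K. Nystr\"om, P. Salani, J. Xiao, D. Yang and G. Zhang, \emph{The Hadamard variational formula and the Minkowski problem for $p$-capacity}, Adv. Math. 285 (2015), 1511--1588.

\bibitem{FMP} M. Fogagnolo, L. Mazzieri and A. Pinamonti, \emph{Geometric aspects of $p$-capacitary potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1151--1179; arXiv:1803.10679.

\bibitem{GS} N. Garofalo and E. Sartori, \emph{Symmetry in exterior boundary value problems for quasilinear elliptic equations via blow-up and a priori estimates}, Adv. Differential Equations 4 (1999), 137--161.

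\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{HP} G. Huisken and A. Polden, \emph{Geometric evolution equations for hypersurfaces}, Lecture Notes in Math. 1713, Springer, Berlin, 1999, 45--84.

\bibitem{Jin} X. Jin, \emph{Curvature-based bounds for $p$-capacity and capacity--area inequalities}, arXiv:2610.07564.

\bibitem{Lau} P. Laurence, \emph{On the convexity of geometric functionals of level for solutions of certain elliptic partial differential equations}, Z. Angew. Math. Phys. 40 (1989), 258--284.

\bibitem{Lew} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Ration. Mech. Anal. 66 (1977), 201--224.

\bibitem{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MZ} X.-N. Ma and W. Zhang, \emph{The concavity of the Gaussian curvature of the convex level sets of $p$-harmonic functions with respect to the height}, Commun. Math. Stat. 1 (2013), 465--489.

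\bibitem{Mor} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{Tol} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations 8 (1983), 773--817.

\bibitem{Wang} Y.-Z. Wang, \emph{Elliptic monotonicity formulas for $p$-Green functions}, arXiv:2611.32756.

\bibitem{XY} C. Xia and J. Yin, \emph{Anisotropic $p$-capacity and anisotropic Minkowski inequality}, arXiv:2012.13933.

\bibitem{XYZ} C. Xia, J. Yin and X. Zhou, \emph{New monotonicity for $p$-capacitary functions in $3$-manifolds with nonnegative scalar curvature}, arXiv:2306.00744.

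\end{thebibliography}

\end{document}
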